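\documentclass{amsart}
\usepackage{amssymb}

\newcommand\R{{\mathbf R}}
\newcommand\eps{\varepsilon}
\newcommand\Av{\mathop{\mathrm{Av}}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Global regularity for supercritically damped waves]{Global regularity for the two-dimensional wave equation with nonlinear damping of arbitrarily fast growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global regularity for the equation $\partial_{tt}u-\Delta u+g(\partial_t u)=0$ in two space dimensions, for large data without symmetry, when the damping $g$ grows regularly but as fast as one likes. The proof uses a frequency-weighted energy which is stronger than the second energy of Lions and Strauss, yet is still dissipated by the large values of $g$. It applies equally to bounded domains and to other conservative linear systems.
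\end{abstract}

\maketitle

\section{Introduction}

We study the nonlinearly damped wave equation
\begin{equation}\label{wave}
\partial_{tt}u-\Delta u+g(\partial_t u)=0
\end{equation}
in two space dimensions, where $u$ is real-valued, $t\ge0$, and $g:\R\to\R$ is smooth and odd. No upper bound will be imposed on $g$; we ask only that it grow in an orderly way. Call $g$ \emph{regular} if, for large $s$, both $g'(s)$ and $g''(s)$ are positive and the ratio $\eps(s):=g'(s)/g''(s)$ is monotone, and if moreover
\begin{equation}\label{regular}
\eps'(s)=1-\frac{g'(s)g'''(s)}{g''(s)^2}\to0\qquad\hbox{as }s\to+\infty .
\end{equation}
Examples are $\sinh s$, $s\exp(s^{2m})$ and $s\exp\exp(s^2)$, and there are regular functions exceeding any prescribed rate of growth.\footnote{Take $\eps$ smooth, positive, decreasing, convex and sufficiently small, and set $g'=\exp\int^s 1/\eps$ for large $s$.} The equation stays dissipative after one differentiation:
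\begin{equation}\label{second}
\frac{d}{dt}\int|\nabla\partial_tu|^2+|\Delta u|^2\ dx=-2\int g'(\partial_tu)|\nabla\partial_tu|^2\ dx .
\end{equation}
This \emph{second energy} underlies the global theory of $H^2\times H^1$ solutions, which goes back to Lions and Strauss \cite{ls}.

A further differentiation destroys the sign. Whether higher regularity persists when $g$ is supercritical with respect to \eqref{second} is an open question in general; see the introduction of \cite{wy}. Haraux \cite{haraux} obtained the necessary sup-norm estimates in one dimension. In three dimensions, radial solutions were treated by Todorova, U\u{g}urlu and Yordanov \cite{tuy} for the critical cubic damping, and by Wakasa and Yordanov \cite{wy} for all higher powers by reduction to one dimension.

In two dimensions every power is subcritical, and the natural threshold comes from Trudinger's inequality. A bound on $\|\partial_tu\|_{H^1}$ controls functions of $\partial_tu$ of growth $\exp(cs^2)$, and nothing faster. For the undamped equation, the borderline nonlinearity $u\exp(u^2)$ was treated by Ibrahim, Majdoub and Masmoudi \cite{imm} up to a sharp energy threshold, and by Struwe \cite{struwe} for all smooth data. We know of no large-data regularity result for \eqref{wave} beyond the Trudinger range. We show that there is in fact no critical rate of growth.

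\begin{theorem}\label{main}
Let $g$ be regular.
\begin{itemize}
\item[(i)] For any $u_0,u_1\in C^\infty(\R^2)$, equation \eqref{wave} has a unique solution $u\in C^\infty([0,\infty)\times\R^2)$ with $u(0)=u_0$ and $\partial_tu(0)=u_1$.
\item[(ii)] Let $\Omega\subset\R^2$ be a smooth bounded domain, and let $u_0\in H^3(\Omega)$, $u_1\in H^2(\Omega)$ satisfy $u_0=\Delta u_0=u_1=0$ on $\partial\Omega$. Then the Dirichlet problem for \eqref{wave} with these data has a unique solution in $C([0,\infty);H^3(\Omega))\cap C^1([0,\infty);H^2(\Omega))$.
\end{itemize}
\end{theorem}

The proof makes no use of dispersion, and gives a more general statement. Let $M$ be either the Euclidean plane or a smooth closed connected surface with a Lipschitz Riemannian metric. Let $L$ be a skew-adjoint operator on $L^2(M;\R^n)$ commuting with the spectral projections of $\Delta$. Let $\Pi$ be the projection of $\R^n$ onto the first $\ell$ coordinates, and let $G:\R^n\to\R^n$ be either
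\begin{equation}\label{G}
\begin{split}
G(U)&=g(U_1)e_1\quad(\ell=1),\qquad\hbox{or}\\
G(U)&=\sigma(|\Pi U|)\Pi U\quad(\ell\le3),\qquad\hbox{where }\sigma(s):=s^{-3}\int_0^s\tau g(\tau)\ d\tau .
\end{split}
\end{equation}

\begin{theorem}\label{system}
Let $g$ be regular, and let $U_0\in H^2(M;\R^n)$ lie in the domain of $L$. Then the equation
\begin{equation}\label{sys}
\partial_tU+LU+G(U)=0,\qquad U(0)=U_0,
\end{equation}
understood in Duhamel form, has a unique solution $U\in C([0,\infty);H^2)$. If $M=\R^2$ and $U_0\in H^N$ for an integer $N\ge2$, then $U\in C([0,\infty);H^N)$.
\end{theorem}

This covers the planar Schr\"odinger equation with nonlinear absorption, and Maxwell's equations in two variables with the Ohm law $J=\sigma(|E|)E$, whenever $\sigma$ is smooth and even and $3s\sigma+s^2\sigma'$ is regular.

To deduce Theorem \ref{main}, write $\Lambda:=\sqrt{-\Delta}$ and take
$$U=(\partial_tu,\Lambda u),\qquad L(U_1,U_2)=(\Lambda U_2,-\Lambda U_1),\qquad u(t)=u_0+\int_0^tU_1 .$$
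This gives (i) for compactly supported data, and finite speed of propagation (see e.g. \cite{sogge}) gives the general case. For (ii), let $M$ be the double of $\Omega$ across its boundary, as in \cite{blp}. Its metric is Lipschitz in boundary normal coordinates, and the Dirichlet Laplacian is the restriction of $\Delta$ to odd functions. The compatibility conditions say that the odd extension of $U_0$ lies in $H^2(M)$, and since $g$ is odd the solution stays odd by uniqueness.

We now describe the idea of the proof. For a scalar function $v$ and a weight $w$, the damping dissipates the energy $\|w(\Lambda)^{1/2}\Lambda v\|_2^2$ precisely when
$$\langle w(\Lambda)\Lambda v,\Lambda g(v)\rangle\ge0 .$$
For increasing $g$, the Stroock--Varopoulos inequality \cite{stroock}, \cite{varopoulos} gives this when $w(\lambda)=\lambda^{-\alpha}$ with $0\le\alpha<2$. For growing weights that inequality turns around; compare \cite{mn}. We estimate the resulting defect. It turns out that $w$ may grow by a factor $1+\delta$ over the octave of frequency $2^j$, provided that $\delta$ times the oscillation of $v$ at scale $2^{-j}$ is small compared with $\eps_j$. Here $\eps_j$ is essentially the value of $\eps$ at the highest level of $v$ that matters at this scale. The weighted energy itself bounds the oscillation by a multiple of $w^{-1/2}$, so $w^{-1/2}$ may drop by a multiple of $\eps_j$ in each octave.

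However fast $g$ grows, the series $\sum\eps_j$ diverges, simply because $g$ is finite everywhere; this is the observation behind Borel's growth lemma \cite{borel}. After finitely many octaves the weight is therefore free to grow like a power, and the energy becomes subcritical. The use of a divergent series to absorb a slowly growing supercritical loss in a wave equation is due to Tao \cite{tao}, where it governs a partition of the time interval.

We do not know whether regularity of $g$ can be weakened to monotonicity. Nor do we address the non-radial problem in three dimensions.

\section{Notation and Sobolev estimates}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $M$, $n$ and $g$, and $X\sim Y$ if this holds in both directions. The $L^p(M)$ norm is $\|\cdot\|_p$, and $\Av$ denotes an average. We use the projections $P_0:=1_{[0,2)}(\Lambda)$ and $P_k:=1_{[2^k,2^{k+1})}(\Lambda)$ for $k\ge1$. A function of $\Lambda$ acts on constants through its value at $0$, so we may work with functions in $\R+H^2$.

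Elliptic regularity \cite[Theorem 8.8]{gt} and the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{gn}
\begin{aligned}
\|\nabla^2f\|_2&\lesssim\|\Delta f\|_2,&\|\nabla f\|_4^2&\lesssim\|\nabla f\|_2\|\Delta f\|_2,\\
\|f\|_4^2&\lesssim\|f\|_2\|f\|_{H^1},&\|f\|_\infty^2&\lesssim\|f\|_2\|f\|_{H^2}.
\end{aligned}
\end{equation}
(On a closed surface, the spectral gap removes the lower order terms from the first line.) Using a finite atlas, fix $r_0>0$ and, for each $j\ge1$, a cover $\mathcal Q_j$ of $M$ by coordinate squares of side $\sim2^{-j}$, with uniformly bounded overlap, such that any two points within distance $r_02^{-j}$ lie in a common square.

Let $\rho\in C_c^\infty((-r_0,r_0))$ be even and nonnegative, with integral $1$, and put
$$\phi(\lambda):=\int\rho(t)\cos(t\lambda)\ dt,\qquad m_j(\lambda):=1-\phi(2^{-j}\lambda)\sim\min(1,4^{-j}\lambda^2).$$
Let $K_j(x,y)$ be the kernel of $\Delta\phi(2^{-j}\Lambda)$. It is symmetric and has integral zero in $y$. By finite speed of propagation for $\cos(t\Lambda)$, as in \cite{cgt}, it vanishes when $d(x,y)>r_02^{-j}$. Furthermore
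\begin{equation}\label{kernel}
|K_j(x,y)|\lesssim2^{4j}.
\end{equation}
Indeed, $R:=(1-4^{-j}\Delta)^{-1}$ has norm $O(2^j)$ from $L^2$ to $L^\infty$ by \eqref{gn}, and hence also from $L^1$ to $L^2$. Our operator has the form $RR'R$, where $R'$ has norm $O(4^j)$ on $L^2$.

For a nonnegative function $m$, write
$$\langle f,f'\rangle_m:=\langle m(\Lambda)\Lambda f,\Lambda f'\rangle_{L^2},\qquad\|f\|_m^2:=\langle f,f\rangle_m .$$
The properties of $K_j$ give
\begin{equation}\label{form}
\langle f,f'\rangle_{m_j}=\int\nabla f\cdot\nabla f'-\frac12\iint K_j(x,y)\,(f(x)-f(y))(f'(x)-f'(y)).
\end{equation}
A sequence $(w_j)_{j\ge0}$ is \emph{admissible} if $w_0=1$ and $w_{j-1}\le w_j\le\sqrt2\,w_{j-1}$. We associate to it the weight
\begin{equation}\label{weight}
w(\lambda):=1+\sum_{j\ge1}(w_j-w_{j-1})m_j(\lambda).
\end{equation}
On the spectral support of $P_k$, the terms with $j\le k$ add up to $\sim w_k$, and the others add up to $O(\sum_{j>k}2^{(j-k)/2}4^{k-j}w_k)=O(w_k)$. Therefore, uniformly in the admissible sequence,
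\begin{equation}\label{lp}
\|f\|_w^2\sim\sum_{k\ge0}w_k\|\nabla P_kf\|_2^2\lesssim\|f\|_{H^2}^2 .
\end{equation}

We need three estimates for these norms. In each of them $(w_j)$ is an arbitrary admissible sequence.

\begin{lemma}\label{osc}
If $v\in H^2$ and $Q\in\mathcal Q_j$, then
$$\Big(\Av_{x,y\in Q}|v(x)-v(y)|^4\Big)^{1/4}\lesssim w_j^{-1/2}\|v\|_w .$$
\end{lemma}

\begin{proof}
By the Poincar\'e--Sobolev inequality, the left side is $\lesssim\|\nabla v\|_{L^2(Q)}$. By H\"older's inequality, \eqref{gn} and \eqref{lp},
\begin{align*}
\|\nabla v\|_{L^2(Q)}&\lesssim\sum_{k<j}2^{-j/2}\|\nabla P_kv\|_4+\Big\|\nabla\sum_{k\ge j}P_kv\Big\|_2\\
&\lesssim\Big(\sum_{k<j}2^{(k-j)/2}w_k^{-1/2}+w_j^{-1/2}\Big)\|v\|_w .
\end{align*}
Now use $w_k^{-1/2}\le2^{(j-k)/4}w_j^{-1/2}$.
\end{proof}

The next lemma is a multiscale form of the inequality $\|\nabla\sqrt F\|_4^2\lesssim\|\nabla^2F\|_2$ of Lions and Villani \cite{lv}.

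\begin{lemma}\label{root}
Let $\psi\in\R+H^2$ satisfy $\inf\psi>0$, and put
$$S_j(\psi):=\sum_{Q\in\mathcal Q_j}\Big(\Av_{x,y\in Q}\big|\sqrt{\psi(x)}-\sqrt{\psi(y)}\big|^8\Big)^{1/2}.$$
Then $\sum_{j\ge1}w_jS_j(\psi)\lesssim\|\psi\|_w^2$.
\end{lemma}

\begin{proof}
Write $b_k:=\|\nabla P_k\psi\|_2$. Fix $j$, and set $F:=e^{4^{-j}\Delta}\psi$ and $f:=\psi-F$. We have $F\ge\inf\psi>0$ and $|\sqrt\psi-\sqrt F|\le|f|^{1/2}$. Morrey's inequality bounds the oscillation of $\sqrt F$ on $Q$ by $O(2^{-j/2}\|\nabla\sqrt F\|_{L^4(Q)})$. Hence
$$S_j(\psi)\lesssim4^{-j}\|\nabla\sqrt F\|_4^4+\|f\|_{(j)}^2,\qquad\hbox{where }\|f\|_{(j)}^2:=2^j\sum_{Q\in\mathcal Q_j}\|f\|_{L^4(Q)}^2 .$$

For the first term, integrate by parts:
$$\int\frac{|\nabla F|^4}{F^2}=\int\frac{\mathrm{div}(|\nabla F|^2\nabla F)}{F}\lesssim\int\frac{|\nabla F|^2}{F}\,|\nabla^2F| .$$
By Cauchy--Schwarz and \eqref{gn}, it follows that
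$$2^{-j}\|\nabla\sqrt F\|_4^2\lesssim2^{-j}\|\Delta F\|_2\lesssim\sum_k2^{-|j-k|}b_k .$$

For the second term, Ladyzhenskaya's inequality on each square gives
$$\|f'\|_{(j)}^2\lesssim2^j\|f'\|_2\|\nabla f'\|_2+4^j\|f'\|_2^2$$
for every $f'\in H^1$. Since $0\le1-e^{-t^2}\le\min(1,t^2)$, we have
$$\|P_kf\|_2\lesssim2^{-j}2^{-|j-k|}b_k,\qquad\|\nabla P_kf\|_2\le b_k .$$
Thus $\|P_kf\|_{(j)}\lesssim2^{-|j-k|/2}b_k$, and we may sum in $k$ because $\|\cdot\|_{(j)}$ is a norm.

Altogether, using admissibility,
$$(w_jS_j(\psi))^{1/2}\lesssim w_j^{1/2}\sum_k2^{-|j-k|/2}b_k\le\sum_k2^{-|j-k|/4}w_k^{1/2}b_k .$$
Young's inequality and \eqref{lp} finish the proof.
\end{proof}

\begin{lemma}\label{tame}
Let $g_0\in C^2(\R)$ satisfy $|g_0'|,|g_0''|\lesssim1$. Then for $v\in H^2$,
$$\|g_0(v)\|_w\lesssim(1+\|\nabla v\|_2)\|v\|_w .$$
\end{lemma}

\begin{proof}
By \eqref{weight} it suffices to prove this with $w$ replaced by $1$, which is clear, and by each $m_j$. Put $v':=\sum_{k<j}P_kv$ and $v'':=v-v'$. Then
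$$2^{-j}\|\Delta v'\|_2+\|\nabla v''\|_2\lesssim\|v\|_{m_j},$$
while $\|f\|_{m_j}\lesssim\min(\|\nabla f\|_2,2^{-j}\|\Delta f\|_2)$ for every $f$. By \eqref{gn},
$$\|\Delta g_0(v')\|_2\lesssim\|\Delta v'\|_2+\|\nabla v'\|_4^2\lesssim(1+\|\nabla v\|_2)\|\Delta v'\|_2 .$$
Also $\|v''\|_4\lesssim2^{-j/2}\|\nabla v''\|_2$ and $\|\nabla v'\|_4\lesssim2^{j/2}\|\nabla v\|_2$, so
$$\|\nabla(g_0(v)-g_0(v'))\|_2\lesssim\|\nabla v''\|_2+\|v''\|_4\|\nabla v'\|_4\lesssim(1+\|\nabla v\|_2)\|\nabla v''\|_2 .$$
Adding the two contributions gives the claim.
\end{proof}

\section{Main argument}

We first isolate the large values of $g$. Fix $s_*\ge1$ such that on $[s_*,\infty)$ we have $g',g''>0$, the function $\eps$ is monotone, and $|\eps'|\le1/8$. Define
$$a(s):=g'(s)\quad(s\ge s_*),\qquad a(s):=g'(s_*)e^{(s-s_*)/\eps(s_*)}\quad(s<s_*).$$
Then $a$ is positive, increasing and $C^1$. From now on $\eps$ denotes $a/a'$, which is constant to the left of $s_*$. It is monotone on $\R$ and has Lipschitz constant at most $1/8$. Consequently $a(s)\to\infty$ as $s\to+\infty$, and
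\begin{equation}\label{mono}
a^{1/8}\eps\quad\hbox{is nondecreasing.}
\end{equation}
Set
$$h(s):=\int_{-\infty}^sa,\qquad\Psi(s):=\int_{-\infty}^s\sqrt a .$$
Since $(a\eps)'=(1+\eps')a$ and $(\sqrt a\,\eps)'=(\frac12+\eps')\sqrt a$, we have
\begin{equation}\label{size}
h\sim a\eps,\qquad\Psi\sim\sqrt a\,\eps .
\end{equation}
On the interval $[s-\eps(s),s]$ the function $\eps$ is comparable to $\eps(s)$, so $a$, $h$ and $\Psi$ are also comparable to their values at $s$. Finally,
\begin{equation}\label{split}
g(s)=h(s)-h(-s)+g_0(s),
\end{equation}
where $g_0'$ is even and equals $-a(-s)$ for $s\ge s_*$. In particular, Lemma \ref{tame} applies to $g_0$.

The defect in the Stroock--Varopoulos inequality is measured by
\begin{align*}
\Gamma(s,t)&:=(s-t)(h(s)-h(t))-(\Psi(s)-\Psi(t))^2\\
&=\frac12\int_t^s\int_t^s\big(\sqrt{a(\tau)}-\sqrt{a(\tau')}\big)^2\ d\tau d\tau' .
\end{align*}
We claim that
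\begin{equation}\label{gamma}
0\le\Gamma(s,t)\lesssim\big|\sqrt{\Psi(s)}-\sqrt{\Psi(t)}\big|^4\Big(1+\frac{|s-t|}{\eps(s)}+\frac{|s-t|}{\eps(t)}\Big).
\end{equation}
We may assume that $d:=s-t>0$. On $[s-\eps(s),s]$ we have
$$(\sqrt a)'\sim\sqrt{a(s)}/\eps(s),\qquad(\sqrt\Psi)'\sim\sqrt{\Psi(s)}/\eps(s).$$
If $d\le\eps(s)$, it follows that
$$\Gamma(s,t)\lesssim\frac{a(s)d^4}{\eps(s)^2}\sim\frac{\Psi(s)^2d^4}{\eps(s)^4}\sim\big|\sqrt{\Psi(s)}-\sqrt{\Psi(t)}\big|^4 .$$
If $d>\eps(s)$, then $\sqrt{\Psi(s)}-\sqrt{\Psi(t)}\gtrsim\sqrt{\Psi(s)}$, while $\Gamma(s,t)\le d\,h(s)\sim\Psi(s)^2d/\eps(s)$. This proves \eqref{gamma}.

We can now state the key estimate.

\begin{proposition}\label{positive}
For any $A,B\ge1$ there is an admissible sequence with $\sum_jw_j^{-1/2}<\infty$ such that
$$\langle v,h(v)\rangle_w\ge0$$
for every real-valued $v\in H^2(M)$ obeying
\begin{equation}\label{hyp}
\|v\|_w\le A,\qquad\int_{\{v\ge s_*\}}a(v)^{1/2}\le B .
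\end{equation}
\end{proposition}

\begin{proof}
For $j\ge1$ define $s_j>s_*$ and $\eps_j$ by
$$a(s_j)=16^j(B^2+a(s_*)),\qquad\eps_j:=\min(\eps(s_j),\eps(s_*)).$$
Since $a$ is finite everywhere, $s_j\to\infty$. We claim that
\begin{equation}\label{diverge}
\sum_j\eps_j=\infty,\qquad\eps_{j+1}/\eps_j\to1 .
\end{equation}
If $\eps$ is nondecreasing, then $\eps_j$ is constant. If $\eps$ is nonincreasing, then
$$s_{j+1}-s_j=\int_{s_j}^{s_{j+1}}\eps\ d\log a\le\eps_j\log16,\qquad\log\frac{\eps_j}{\eps_{j+1}}=\int_{s_j}^{s_{j+1}}|\eps'|\ d\log a,$$
and \eqref{diverge} follows from $s_j\to\infty$ and \eqref{regular}.

Let $0<\kappa\le\sqrt2-1$ be a small constant, to be chosen depending only on $M$ and $g$. Define an admissible sequence by $w_0:=1$ and
\begin{equation}\label{recursion}
w_j:=(1+\delta_j)w_{j-1},\qquad\delta_j:=\kappa\min\big(1,\eps_jw_{j-1}^{1/2}/A\big).
\end{equation}
Put $y_j:=w_j^{-1/2}$, so that $y_j\le(1-\delta_j/4)y_{j-1}$. Whenever $\eps_j<Ay_{j-1}$, this gives $y_{j-1}-y_j\ge\kappa\eps_j/(4A)$. By \eqref{diverge}, that cannot happen for all large $j$. So there are arbitrarily large $j$ with $\eps_j\ge Ay_{j-1}$, and for these $y_j=(1+\kappa)^{-1/2}y_{j-1}$. If such a $j$ is large enough, \eqref{diverge} also gives
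$$\eps_{j+1}\ge(1+\kappa)^{-1/2}\eps_j\ge Ay_j .$$
By induction $y_j$ eventually decays geometrically, and $\sum_jw_j^{-1/2}<\infty$.

Now let $v$ obey \eqref{hyp}, and put $\psi:=\Psi(v)$. Since $v$ is bounded, $\psi$ and $h(v)$ lie in $\R+H^2$ and $\inf\psi>0$. We have $\nabla v\cdot\nabla h(v)=|\nabla\psi|^2$, so \eqref{form} and \eqref{weight} give
\begin{equation}\label{identity}
\langle v,h(v)\rangle_w=\|\psi\|_w^2-\frac12\sum_{j\ge1}(w_j-w_{j-1})I_j,
\end{equation}
where
$$I_j:=\iint K_j(x,y)\,\Gamma(v(x),v(y)).$$
By \eqref{kernel} and the support of $K_j$,
$$|I_j|\lesssim\sum_{Q\in\mathcal Q_j}\Av_{x,y\in Q}\Gamma(v(x),v(y)).$$

We have $\eps(s)\ge\eps_j$ for $s\le s_j$. For $s>s_j$, \eqref{mono} gives $\eps_j/\eps(s)\le(a(s)/a(s_j))^{1/8}$. Hence, by \eqref{hyp} and the choice of $s_j$,
$$\Av_Q\frac{\eps_j^4}{\eps(v)^4}\le1+\frac{B}{|Q|\,a(s_j)^{1/2}}\lesssim1\qquad(Q\in\mathcal Q_j).$$
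Apply \eqref{gamma} and H\"older's inequality on $Q\times Q$, with exponents $2,4,4$. The last display and Lemma \ref{osc} then yield
$$|I_j|\lesssim\Big(1+\frac{A}{\eps_jw_j^{1/2}}\Big)S_j(\psi).$$
On the other hand, \eqref{recursion} implies
$$(w_j-w_{j-1})\Big(1+\frac{A}{\eps_jw_j^{1/2}}\Big)\le2\kappa w_j .$$
By Lemma \ref{root}, the sum in \eqref{identity} is therefore $O(\kappa\|\psi\|_w^2)$, with a constant independent of $\kappa$, $A$ and $B$. For $\kappa$ small enough, \eqref{identity} is nonnegative.
\end{proof}

We apply this to \eqref{sys}. Both forms of $G$ in \eqref{G} can be written as
\begin{equation}\label{ridge}
G(U)=\int g(\omega\cdot U)\,\omega\ d\mu(\omega),
\end{equation}
where $\mu$ is a probability measure on the unit ball of the range of $\Pi$. In the first case $\mu$ is the point mass at $e_1$. In the second it is the projection to $\R^\ell$ of the uniform measure on $S^2$, because for $V\in\R^3$ we have
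$$\Av_{\omega\in S^2}g(\omega\cdot V)\,\omega=\frac{V}{|V|}\int_0^1g(|V|t)\,t\ dt=\sigma(|V|)V .$$
In particular $G$ is smooth and $G(0)=0$. Choosing $\beta\ge0$ with $g'\ge-\beta$, we have $DG\ge-\beta$ as a quadratic form.

The group $e^{-tL}$ preserves the norms $\|m(\Lambda)U\|_2$ for every $m$, and $G$ is locally Lipschitz on $H^2$. So \eqref{sys} has a unique maximal solution $U\in C([0,T_*);H^2)$, whose $H^2$ norm is unbounded if $T_*<\infty$.

\begin{corollary}\label{bounded}
For each finite $T\le T_*$, the solution $U$ is bounded on $[0,T)\times M$.
\end{corollary}

\begin{proof}
The energy method and the bound $DG\ge-\beta$ give
\begin{gather*}
\|U(t)\|_2\le e^{\beta t}\|U_0\|_2,\qquad\|\nabla U(t)\|_2\le e^{\beta t}\|\nabla U_0\|_2,\\
\|U(t+\tau)-U(t)\|_2\le e^{\beta t}\|U(\tau)-U_0\|_2 .
\end{gather*}
As $\tau\to0$, the last right-hand side is at most $e^{\beta t}(\|LU_0\|_2+\|G(U_0)\|_2+o(1))\tau$. Thus
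$$\int G(U)\cdot U=-\frac12\frac{d}{dt}\|U\|_2^2$$
is bounded on $[0,T)$.

Next we claim that, with $s:=|\Pi U|$,
\begin{equation}\label{link}
a(s)^{1/2}\lesssim G(U)\cdot U+(\beta+1)|U|^2\qquad\hbox{whenever }s\ge s_* .
\end{equation}
The right side is always at least $|U|^2$, so we need only consider large $s$. There $g-h$ is constant, so $g\sim a\eps\gtrsim a^{7/8}$ by \eqref{size} and \eqref{mono}. In the first case of \eqref{G}, $G(U)\cdot U=sg(s)\gtrsim a(s)^{7/8}$. In the second case,
$$G(U)\cdot U=\frac1s\int_0^s\tau g(\tau)\ d\tau\gtrsim a(s)\eps(s)^2\gtrsim a(s)^{3/4},$$
as one sees from the contribution of $[s-\eps(s),s]$. This proves \eqref{link}.

Since $a$ is increasing, there is consequently a constant $B\ge1$ such that the functions $v=\pm\omega\cdot U(t)$ obey the second condition in \eqref{hyp}, for all $t<T$ and all $\omega$ in the support of $\mu$.

Let $A\ge1$ be chosen shortly, and let $w$ be the weight given by Proposition \ref{positive}. At any time $t<T$ at which $\|U(t)\|_w\le A$, the proposition applies to both $v=\omega\cdot U(t)$ and $-v$. By \eqref{split} and Lemma \ref{tame},
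\begin{align*}
\langle v,g(v)\rangle_w&=\langle v,h(v)\rangle_w+\langle-v,h(-v)\rangle_w+\langle v,g_0(v)\rangle_w\\
&\ge-C_1\|U(t)\|_w^2 .
\end{align*}
Here $C_1$ depends on $e^{\beta T}\|\nabla U_0\|_2$, but not on $A$ or $w$. By \eqref{ridge}, at such times
$$\frac{d}{dt}\|U\|_w^2=-2\int\langle\omega\cdot U,g(\omega\cdot U)\rangle_w\ d\mu(\omega)\le2C_1\|U\|_w^2 .$$
By \eqref{lp} we also have $\|U_0\|_w\le C_0\|U_0\|_{H^2}$, with $C_0$ independent of $w$. We now choose
$$A:=1+C_0e^{C_1T}\|U_0\|_{H^2}.$$
Gronwall's inequality improves the bound $\|U\|_w\le A$ on any interval $[0,t]$ to $\|U\|_w\le A-1$, so by continuity it holds on all of $[0,T)$. Finally, by \eqref{gn} and \eqref{lp},
$$\|U(t)\|_\infty\lesssim\|U(t)\|_2+\sum_{k\ge1}\|\nabla P_kU(t)\|_2\lesssim e^{\beta T}\|U_0\|_2+A\sum_{k\ge1}w_k^{-1/2}<\infty .\qedhere$$
\end{proof}

Suppose that $T_*<\infty$. By Corollary \ref{bounded}, the $H^1$ bound above and \eqref{gn}, we have $\|G(U)\|_{H^2}\le C\|U\|_{H^2}$ on $[0,T_*)$ for some finite $C$. Duhamel's formula and Gronwall's inequality then bound $\|U\|_{H^2}$ up to time $T_*$, a contradiction. Hence $T_*=\infty$. On the plane, Moser's composition estimate gives $\|G(U)\|_{H^N}\le C(N,\|U\|_\infty)\|U\|_{H^N}$, and the same argument propagates $H^N$ regularity. Theorem \ref{system} follows, and with it Theorem \ref{main}. \qed

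\begin{thebibliography}{99}

\bibitem{borel}
\'E. Borel, \emph{Sur les z\'eros des fonctions enti\`eres}, Acta Math. \textbf{20} (1897), 357--396.

\bibitem{blp}
N. Burq, G. Lebeau, F. Planchon, \emph{Global existence for energy critical waves in 3-D domains}, J. Amer. Math. Soc. \textbf{21} (2008), 831--845.

\bibitem{cgt}
J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{gt}
D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{haraux}
A. Haraux, \emph{$L^p$ estimates of solutions to some non-linear wave equations in one space dimension}, Int. J. Math. Model. Numer. Optim. \textbf{1} (2009), 146--152.

\bibitem{imm}
S. Ibrahim, M. Majdoub, N. Masmoudi, \emph{Global solutions for a semilinear, two-dimensional Klein--Gordon equation with exponential-type nonlinearity}, Comm. Pure Appl. Math. \textbf{59} (2006), 1639--1658.

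\bibitem{ls}
J.-L. Lions, W. A. Strauss, \emph{Some non-linear evolution equations}, Bull. Soc. Math. France \textbf{93} (1965), 43--96.

\bibitem{lv}
P.-L. Lions, C. Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{321} (1995), 1537--1541.

\bibitem{mn}
R. Musina, A. I. Nazarov, \emph{A note on truncations in fractional Sobolev spaces}, arXiv:1701.04425.

\bibitem{sogge}
C. D. Sogge, \emph{Lectures on Nonlinear Wave Equations}, International Press, 1995.

\bibitem{stroock}
D. W. Stroock, \emph{An Introduction to the Theory of Large Deviations}, Springer, 1984.

\bibitem{struwe}
M. Struwe, \emph{The critical nonlinear wave equation in two space dimensions}, J. Eur. Math. Soc. \textbf{15} (2013), 1805--1823.

\bibitem{tao}
T. Tao, \emph{Global regularity for a logarithmically supercritical defocusing nonlinear wave equation for spherically symmetric data}, J. Hyperbolic Differ. Equ. \textbf{4} (2007), 259--266.

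\bibitem{tuy}
G. Todorova, D. U\u{g}urlu, B. Yordanov, \emph{Regularity and scattering for the wave equation with a critical nonlinear damping}, J. Math. Soc. Japan \textbf{61} (2009), 625--649.

\bibitem{varopoulos}
N. Th. Varopoulos, \emph{Hardy--Littlewood theory for semigroups}, J. Funct. Anal. \textbf{63} (1985), 240--260.

\bibitem{wy}
K. Wakasa, B. Yordanov, \emph{Global regularity for supercritical nonlinear dissipative wave equations in 3D}, arXiv:1606.06886.

\end{thebibliography}
\end{document}
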